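\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}

\title{Totally real theta characteristics via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kummer's bounds for the number of facets of the convex hull of a real canonical curve and for the number of totally real odd theta characteristics. The lower bounds follow from the maximum principle and Banach's fixed point theorem. The upper bounds follow from the fact that a certain winding number is even.
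\end{abstract}
\maketitle

\section{Introduction}
Throughout, $X$ is a smooth, projective, geometrically irreducible curve of genus $g\geq2$ over $\R$ with $X(\R)\neq\emptyset$. The $s$ connected components of $X(\R)$ are its \textit{ovals}. If $X(\R)$ disconnects $X(\C)$, then $X$ is of \textit{dividing type} and we put $a=0$; otherwise we put $a=1$. In the dividing case $X(\R)$ is the common boundary of two halves of $X(\C)$. We fix one half and call the induced orientation of $X(\R)$ the \textit{complex orientation}. Curves with $s=g+1$, the \textit{$M$-curves}, are of dividing type. A \textit{theta characteristic} is a divisor class $D$ whose double is canonical. It is \textit{odd} if the dimension $l(D)$ of its space of sections is odd, and \textit{totally real} if it is represented by a sum of real points.

Suppose that $X$ is canonically embedded and that $X(\R)$ lies in an affine chart $\R^{g-1}$. Kummer \cite{Kum19} proved that the convex hull of $X(\R)$ has at most $2^{g-1}$ \textit{facets}, i.e.\ faces of dimension $g-2$. He also proved that it has at least two facets if $s=g-1$ and $a=1$, at least $g$ if $s=g$, and at least $k(g+1-k)\geq g$ if $s=g+1$. Here $k$ counts the ovals on which the differential defining the hyperplane at infinity induces the complex orientation. He deduced that $M$-curves and curves with $a=1$ have at least $\binom{s}{g-1}2^{g-1}$ totally real odd theta characteristics. We reprove all of these bounds.

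The proof in \cite{Kum19} rests on a normal form for complex conjugation on homology and on Vinnikov's results on real Jacobians and signs of differentials \cite{Vin93}. Its lower bounds also need a theorem on common supporting hyperplanes of separated convex bodies, for which see \cite{Bis90,LHK96,CDS21} as well. A later approach \cite[\S\S5--6]{Kum23} finds totally real theta characteristics by counting quadratic forms over $\F_2$. It uses a symplectic basis of the $2$-torsion of the Jacobian that is adapted to conjugation, to signs on the ovals and to degrees on the ovals, and it builds on the structure theory of real Jacobians \cite{GH81}.

None of this is needed here. By the maximum principle, suitable ovals carry a system of differentials each of which dominates all the others on its own oval. The condition that a hyperplane touches $g-1$ of the ovals then becomes the fixed point equation of a contraction. This gives the lower bounds without the Jacobian and without any theory of theta characteristics. The upper bounds use only Riemann's classical description of the theta characteristics of a complex curve.

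Several ingredients have precedents. The harmonic functions in Section \ref{sec:dominant} are harmonic measures in the dividing case, and they appear for general real curves in \cite{Bog10}. Lemma \ref{lem:dominant} is a pointwise version of the familiar diagonal dominance of their periods. Lewis, von Hohenbalken and Klee \cite{LHK96} already obtained common supporting hyperplanes as fixed points, using Kakutani's theorem. Symmetric cycles as in Proposition \ref{prop:upper} are a standard tool \cite{Vin93,Nat99}, and the linear count at the end of its proof is as in \cite[Cor.~2.4]{Kum19}; compare also \cite{JL18}.

\section{Differentials on real curves}
Let $\tau$ be complex conjugation on $X(\C)$. The holomorphic differentials with $\tau^*\omega=\overline{\omega}$ form the $g$-dimensional real vector space $V=\Gamma(X,\Omega_{X/\R})$. After parametrizing the ovals we regard each $\omega\in V$ as a real function on $X(\R)$. Its sign depends only on the orientation of the ovals. A nonzero $\omega\in V$ has $2g-2$ zeros, counted with multiplicity, and an even number of them lie on each oval. Hence:
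\begin{equation}\label{eq:zeros}
\parbox{0.85\textwidth}{If $0\neq\omega\in V$ has a zero on each of $g-1$ ovals, then it has exactly two zeros on each of them and no other zeros in $X(\C)$.}
\end{equation}

\subsection{Odd theta characteristics}
We recall two classical facts about complex curves. Take any symplectic basis $A_1,\ldots,A_g,B_1,\ldots,B_g$ of $\Ho_1(X(\C),\Z)$. Let $Z$ be the normalized period matrix and $\mu\colon\Pic^0(X_\C)\to\C^g/(\Z^g+Z\Z^g)$ the Abel--Jacobi isomorphism.
\begin{enumerate}[(a)]
\item There is a theta characteristic $M$ such that $\mu(D-M)=\frac12(Zu+v)$ defines a bijection $D\mapsto(u,v)$ from the theta characteristics of $X_\C$ to $\F_2^g\times\F_2^g$, and $l(D)\equiv u^tv \pmod 2$. This is due to Riemann, see \cite[Ch.~VI and App.~B]{ACGH}.
\item If $f$ is a rational function with $\divv(f)=2E$, then $\mu(E)=\frac12(Z\alpha+\beta)$, where $\alpha_j$ and $\beta_j$ are the winding numbers of $f$ along $A_j$ and $B_j$. This is the reciprocity law \cite[Ch.~2, \S2]{GH78} for $df/f$ and the normalized holomorphic differentials, divided by two.
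\end{enumerate}
In (b) one may use any representatives of the cycles that avoid the zeros and poles of $f$. Indeed, these have even order, so the winding numbers modulo $2$ do not depend on the choice.

\begin{prop}\label{prop:upper}
Fix an orientation of $X(\R)$. At most $2^{g-1}$ odd theta characteristics contain a sum $D$ of real points such that $2D=\divv(\omega_D)$ for some $\omega_D\in V$ that is nonnegative on $X(\R)$.
\end{prop}

\begin{proof}
Choose $D$ and $\omega_D$ for each of the finitely many classes in question. The quotient $X(\C)/\tau$ is a compact connected surface with nonempty boundary and Euler characteristic $1-g$. It is therefore a disc with $g$ possibly twisted bands attached. Cut across each band along an arc whose endpoints lie in none of the divisors $D$. The preimages of these arcs are disjoint simple closed curves $A_1,\ldots,A_g$ in $X(\C)$. Their complement is connected, since it consists of two discs joined along real points. Thus they extend to a symplectic basis.

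For two of our divisors let $f=\omega_D/\omega_{D'}$. The curve $A_j$ consists of a path $\gamma$ between two real points, followed by $\tau\gamma$ traversed backwards. The function $f$ has no zero or pole on $A_j$ and is positive at both ends of $\gamma$. So its argument changes by some $2\pi n$, $n\in\Z$, along $\gamma$. Since $f\circ\tau=\overline{f}$, it changes by $2\pi n$ again along the second half of $A_j$. The winding number of $f$ along $A_j$ is thus even. By (b), all our classes have the same vector $u$. By (a), they correspond to distinct solutions $v\in\F_2^g$ of $u^tv=1$, and there are at most $2^{g-1}$ of those.
\end{proof}

\subsection{Dominant differentials}\label{sec:dominant}
The first lemma is Hopf's boundary point lemma in our setting.

\begin{lem}\label{lem:hopf}
Let $S$ be a connected component of the compact bordered surface obtained by cutting $X(\C)$ along one or more ovals. Let $0\neq\omega\in V$ and assume that $\im\omega=dh$ on $S$. Then $h$ is constant on each boundary circle. With respect to the boundary orientation, $\omega$ is strictly positive on every circle where this constant is smallest.
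\end{lem}

\begin{proof}
The form $\im\omega$ restricts to zero on the ovals, which gives the first claim. As $h$ is harmonic, the smallest boundary value is its minimum on $S$. Let $P$ be a boundary point where this value is attained. Choose a real local coordinate $z=re^{i\varphi}$ centered at $P$ in which $S$ is given by $\im z\geq0$. Write $\omega=(cz^{n-1}+\cdots)\,dz$ with $n\geq1$ and $0\neq c\in\R$. Then
$$0\leq h-h(P)=\tfrac{c}{n}\,r^n\sin(n\varphi)+O(r^{n+1})\quad\textrm{for }0\leq\varphi\leq\pi.$$
This forces $n=1$ and $c>0$.
\end{proof}

The following consequence is known, compare \cite{Nat99}.

\begin{cor}\label{cor:mcurve}
If $X$ is an $M$-curve with its complex orientation, then every nonzero $\omega\in V$ is strictly positive on some oval and strictly negative on some oval.
\end{cor}

\begin{proof}
The chosen half $S$ of $X(\C)$ has Euler characteristic $1-g$ and $g+1$ boundary circles, so it is a sphere with holes. Its first homology is generated by the ovals, hence $\im\omega$ is exact on $S$. Apply Lemma \ref{lem:hopf} to $\omega$ and to $-\omega$.
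\end{proof}

\begin{lem}\label{lem:dominant}
Let $X_1,\ldots,X_m$ be distinct ovals whose union does not disconnect $X(\C)$. There are $\omega_1,\ldots,\omega_m\in V$ such that for each $i$ we have
$$|\omega_i|>\sum_{j\neq i}|\omega_j|\quad\textrm{at every point of }X_i.$$
\end{lem}

\begin{proof}
Taking imaginary parts of periods is an $\R$-linear isomorphism from the holomorphic differentials to $\Ho^1(X(\C),\R)$. So there is a unique holomorphic $\omega_j$ such that $\im\int_c\omega_j$ is the intersection number $X_j\cdot c$ for all cycles $c$. Since $\tau$ fixes $X_j$ pointwise and reverses intersection numbers, we have
$$\im\int_c\overline{\tau^*\omega_j}=-X_j\cdot\tau c=X_j\cdot c.$$
By uniqueness $\omega_j\in V$.

Cutting along $X_1,\ldots,X_m$ gives a connected surface $S$ with two copies of each $X_j$ in its boundary, and $\tau$ exchanges them. Let $\omega=\sum_jt_j\omega_j$ with $t_j\in\R$. Cycles in the interior of $S$ miss all $X_j$, so $\im\omega=dh$ on $S$. As $\tau^*dh=-dh$, we can add a constant to $h$ to achieve $h\circ\tau=-h$. A path through the interior of $S$ joining the two copies of a point of $X_j$ closes up to a cycle that crosses $X_j$ once and misses the other cuts. The values of $h$ on the two copies of $X_j$ thus differ by $\pm t_j$. Being opposite, they are $t_j/2$ and $-t_j/2$.

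Now let $t_i=1$ and $|t_j|\leq1$ for all $j$. Then $\omega\neq0$, and a copy of $X_i$ carries the smallest boundary value of $h$. By Lemma \ref{lem:hopf} we have $\omega(P)\neq0$ for all $P\in X_i$. As the $t_j$ with $j\neq i$ vary, $\sum_{j\neq i}t_j\omega_j(P)$ takes every real value of modulus at most $\sum_{j\neq i}|\omega_j(P)|$. Since it never equals $-\omega_i(P)$, the claim follows.
\end{proof}

\section{A fixed point argument}
In this section we assume that $a=1$ or $s\geq g$, and we fix $g-1$ distinct ovals $X_1,\ldots,X_{g-1}$, oriented arbitrarily. Their union does not disconnect $X(\C)$. This is clear for $a=1$, and for $a=0$ any remaining oval joins the two halves. We call a nonzero $\omega\in V$ \textit{touching} if its minimum on each of $X_1,\ldots,X_{g-1}$ is zero.

\begin{prop}\label{prop:touch}
Up to positive scalars there are exactly two touching differentials $\omega^+$ and $\omega^-$. Each has a divisor of the form $2D$, where $D=P_1+\cdots+P_{g-1}$ with $P_i\in X_i$ and $l(D)=1$. On every further oval, one of $\omega^+,\omega^-$ is strictly positive and the other is strictly negative.
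\end{prop}

\begin{proof}
Take $\omega_1,\ldots,\omega_{g-1}$ from Lemma \ref{lem:dominant} and change their signs so that $\omega_i>0$ on $X_i$. By compactness there is a $q<1$ with $\sum_{j\neq i}|\omega_j|\leq q\,\omega_i$ on $X_i$ for all $i$. For any points $P_i\in X_i$ the matrix $(\omega_j(P_i))$ is strictly diagonally dominant, hence invertible. In particular we can add some $\omega_0$ to obtain a basis of $V$.

The differential $t_0\omega_0+\cdots+t_{g-1}\omega_{g-1}$ has minimum zero on each $X_i$ if and only if
\begin{equation}\label{eq:fix}
t_i=\max_{X_i}\Bigl(-t_0\frac{\omega_0}{\omega_i}-\sum_{j\neq0,i}t_j\frac{\omega_j}{\omega_i}\Bigr)\quad\textrm{for }i=1,\ldots,g-1.
\end{equation}
For fixed $t_0$, the right-hand sides define a self-map of $\R^{g-1}$ with Lipschitz constant at most $q$ in the maximum norm. By Banach's fixed point theorem, \eqref{eq:fix} has exactly one solution for each $t_0$. For $t_0=0$ this solution is zero. So the touching differentials are the positive multiples of the two solutions $\omega^\pm$ with $t_0=\pm1$.

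By \eqref{eq:zeros} each of them has one double zero $P_i$ on each $X_i$ and no other zeros. As $2D$ is canonical, $l(D)$ is the dimension of the space of differentials vanishing at all $P_i$. This dimension is one because $(\omega_j(P_i))_{1\leq i,j\leq g-1}$ is invertible.

Finally, suppose that $\omega^+$ and $\omega^-$ have the same sign at a point of a further oval. Then $\omega^+-c\,\omega^-$ vanishes there for some $c>0$. It also has a zero on each $X_i$, being nonpositive at the zero of $\omega^+$ and nonnegative at the zero of $\omega^-$. Since its coordinate $t_0=1+c$ is nonzero, this contradicts \eqref{eq:zeros}.
\end{proof}

\section{Convex hulls of canonical curves}
Let $X\subset\pp^{g-1}$ now be a non-hyperelliptic curve of genus $g\geq3$ in its canonical embedding. Let $\omega_\infty\in V$ have no real zero, and orient the ovals so that $\omega_\infty>0$. Then $X(\R)$ is a compact subset of the chart $\R^{g-1}$ given by $\omega_\infty\neq0$. The affine functions on this chart are the quotients $\omega/\omega_\infty$ with $\omega\in V$. No nonzero one vanishes on all of $X(\R)$, so $K=\conv(X(\R))$ has dimension $g-1$.

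We use the dictionary from \cite[\S4]{Kum19}. The facets of $K$ correspond to the nonzero $\omega\in V$, up to positive scalars, that are nonnegative on $X(\R)$ and vanish at $g-1$ affinely independent real points. Let $D$ be the sum of these points. Real zeros of $\omega$ have even order, so $\divv(\omega)=2D$ for degree reasons. Affine independence says that only multiples of $\omega$ vanish on $D$, which means $l(D)=1$. Conversely, a nonnegative $\omega$ with divisor $2D$ defines a facet whenever $D$ is a sum of distinct real points with $l(D)=1$.

\begin{thm}
The convex hull $K$ has at most $2^{g-1}$ facets.
\end{thm}

\begin{proof}
Since $l(D)=1$, the class of the divisor $D$ of a facet is odd. It also determines $D$, and hence the facet. Now apply Proposition \ref{prop:upper}.
\end{proof}

\begin{thm}\label{thm:lower}
The number of facets of $K$ is bounded from below as follows.
\begin{enumerate}
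\item If $s=g-1$ and $X$ is not of dividing type, there are at least two.
\item If $s=g$, there are at least $g$.
\item If $s=g+1$ and $\omega_\infty$ induces the complex orientation on exactly $k$ ovals, there are at least $k(g+1-k)$, and this number is at least $g$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $g-1$ ovals and let $\omega^\pm$ be as in Proposition \ref{prop:touch}. Either of them defines a facet as soon as it is positive on the omitted ovals. This facet meets exactly the chosen ovals, so different choices never give the same facet.

In (1) no oval is omitted, and both differentials define facets. In (2) there are $g$ ways to omit one oval, and each time one of $\omega^\pm$ is positive on it.

In (3) we omit an oval $Y$ on which our orientation is the complex one and an oval $Y'$ on which it is not. There are $k(g+1-k)$ such choices. Let $\omega$ be the one of $\omega^\pm$ that is positive on $Y$. By Corollary \ref{cor:mcurve} it is strictly negative on some oval with respect to the complex orientation. This oval is not $Y$, and it is none of the chosen ovals, because $\omega$ has zeros on those. So it is $Y'$, which means that $\omega$ is positive on $Y'$ in our orientation. Finally, Corollary \ref{cor:mcurve} applied to $\omega_\infty$ gives $1\leq k\leq g$, and hence $k(g+1-k)\geq g$.
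\end{proof}

The bounds for theta characteristics do not require an affine chart, so hyperelliptic curves may be included. The upper bound below is the number of all real odd theta characteristics \cite[Prop.~5.1]{GH81}, but we do not use this.

\begin{cor}
Let $X$ have genus $g\geq2$, and let $T$ be its number of totally real odd theta characteristics. Then $T\leq2^{g-1}(2^{s-1}-1+a)$. If $a=1$ or $s=g+1$, then $T\geq\binom{s}{g-1}2^{g-1}$.
\end{cor}

\begin{proof}
If $D$ is a sum of real points and $2D=\divv(\omega)$ with $\omega\in V$, then $\omega$ is nonnegative for some orientation of $X(\R)$, and $-\omega$ is nonnegative for the reverse one. There are $2^{s-1}$ orientations up to reversal. If $a=0$, the complex orientation does not occur, since for it $\int_{X(\R)}\omega=0$ by Stokes' theorem. Proposition \ref{prop:upper} now gives the upper bound.

For the lower bound choose $g-1$ ovals. Applying Proposition \ref{prop:touch} to each of their $2^{g-1}$ orientations gives $2^g$ differentials, none of which is a positive multiple of another. A divisor determines its differential up to a real scalar, so we obtain at least $2^{g-1}$ divisors $D$. Different choices of ovals give different divisors. All of them satisfy $l(D)=1$, so their classes are odd and pairwise distinct.
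\end{proof}

\begin{rem}
The proof of the lower bounds is constructive. Once the differentials of Lemma \ref{lem:dominant} are known, iterating \eqref{eq:fix} with $t_0=\pm1$ converges geometrically to $\omega^\pm$ from any starting point. For examples concerning the sharpness of the bounds in genus three and four we refer to \cite[\S4]{Kum19}.
\end{rem}

\end{document}
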